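\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\supp{\operatorname{supp}}
\def\Mass{\mathbf{M}}
\def\e{\varepsilon}
\def\pf{\noindent{\it Proof. }}

\begin{document}

\title[Surfaces bounding no holomorphic curves]{Real surfaces in Levi convex boundaries which bound no holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. For every $g\geq 2$ we construct a non-empty open set of closed surfaces of genus $g$ in the unit sphere of $\C^2$ which bound no Riemann surface, no analytic variety and no closed positive current. Such surfaces exist near every strictly Levi convex boundary point of an almost complex surface.

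\bigskip
R\'esum\'e. Pour tout $g\geq 2$, on construit un ouvert non vide de surfaces ferm\'ees de genre $g$ dans la sph\`ere unit\'e de $\C^2$ qui ne bordent aucune courbe holomorphe, ni aucun courant positif ferm\'e. Le r\'esultat s'\'etend au cas presque complexe.

\section{Introduction}

A generic two-sphere in a strictly pseudoconvex boundary is filled by holomorphic discs \cite{be-kl,kr,ga-su}, and an unknotted totally real torus in the unit sphere $S^3\subset\C^2$ bounds a holomorphic disc or annulus \cite{du-ga}. We show that in higher genus there may be no attached holomorphic curve at all, and that no genericity assumption changes this.

\begin{theorem}\label{ball}
The boundary of any smooth handlebody of genus $g\geq 2$ in $S^3$ is isotopic in $S^3$ to a smooth surface $S$ with the following properties:
\begin{itemize}
\item[(i)] $S$ has exactly $2g-2$ complex points, all hyperbolic;
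\item[(ii)] every closed positive $(1,1)$-current in $\C^2\setminus S$ with bounded support is zero;
\item[(iii)] properties (i) and (ii) hold for all surfaces in $S^3$ sufficiently close to $S$.
\end{itemize}
\end{theorem}

Throughout, ``close'' refers to the $C^\infty$ topology. Nothing is assumed in (ii) about the mass of the current or its behaviour near $S$. Thus $\C^2\setminus S$ contains no bounded closed complex curve. If a continuous map from a compact connected bordered Riemann surface to $\C^2$ is holomorphic in the interior and sends the boundary to $S$, it is constant. By (iii) and polynomial approximation of a defining function, $S$ can be taken real algebraic.

The phenomenon is local and does not depend on integrability. Let $M$ be a closed domain with smooth boundary in an almost complex manifold $(\tilde M,J)$ of complex dimension 2, and let $S\subset\partial M$ be a closed surface. A current is {\it positive} if it has the form $T(\sigma)=\int\sigma(V,JV)\,d\mu$, where $V$ is a measurable unit vector field and $\mu\geq0$ is a locally finite measure. Its mass $\Mass(T)$ is the total mass of $\mu$. A closed positive current in $\tilde M\setminus S$ is {\it attached to $S$} if the closure of its support is a compact subset of $M$ meeting $S$. Every non-constant $J$-holomorphic curve in $M$, continuous up to its boundary and with boundary in $S$, defines such a current.

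\begin{theorem}\label{ac}
Suppose that $\partial M$ is strictly Levi convex at a point $p$, and let $g\geq2$. Every neighborhood of $p$ in $\partial M$ contains a closed surface $S$ of genus $g$, with $2g-2$ complex points, all hyperbolic, to which no current is attached. This remains true after small perturbations of $J$ and of $S\subset\partial M$.
\end{theorem}

A Levi convex boundary containing no holomorphic discs is strictly Levi convex on a dense set. So Theorem \ref{ac} applies to every manifold in which Gaussier and Sukhov \cite{ga-su} fill two-spheres.

Our surface bounds a thin handlebody along a Legendrian graph. Its characteristic foliation is a small perturbation of a foliation with only two closed leaves, and these are independent in the homology of the handlebody. The boundary of an attached current is positively transverse to the characteristic foliation. We deduce that the mass of the current is too small, compared with the length of its boundary, to satisfy the reverse isoperimetric inequality. Earlier work and the questions left open are discussed in the last section.

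\section{Boundaries of positive currents}

We put $d^c\psi=-d\psi\circ J$. The form $d\chi\wedge d^c\psi-d\psi\wedge d^c\chi$ vanishes on complex lines, so a positive current satisfies
\begin{equation}\label{green}
T(\chi\, dd^c\psi)-T(\psi\, dd^c\chi)=T\big(d(\chi\, d^c\psi-\psi\, d^c\chi)\big).
\end{equation}
This gives the usual {\it maximum principle}: a strictly plurisubharmonic function has no local maximum on the support of a closed positive current. (Make the maximum strict, and take for $\psi$ a convex increasing function of the given one which vanishes slightly below the maximal value.)

In this section $\partial M$ is strictly Levi convex near $S$, and $T$ is attached to $S$. We write $M=\{v\geq0\}$ and $\alpha_J=-d^cv$. By the maximum principle, $v>0$ on the part of $\supp T$ near $S$. The form $\alpha_J|_S$ defines the characteristic foliation of $S$. Its zeros are the complex points, and the hyperbolic points are its nondegenerate saddles.

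\subsection{Totally real points} The next lemma combines an extension argument in the spirit of Sibony \cite{si} with a local form of Duval's proof \cite{du} of the reverse isoperimetric inequality of Groman and Solomon \cite{gr-so}.

\begin{lemma}\label{real}
Let $B$ be the unit ball of a chart $(x,y,u,v)$ in which $S=\{y=v=0\}$, and suppose that $S\cap B$ is totally real. Then $T$ has finite mass near every point of $S\cap B$. For a $1$-form $\theta$ supported in $\frac12B$, the number $T(d\theta)$ depends only on the pull-back $\theta|_S$, and
$$|T(d\theta)|\leq C\,\Mass(T|_B)\,\sup\big|\theta|_S\big|.$$
The constant $C$ depends only on the $C^1$-norm of $J$ and on a lower bound for the angle between $TS$ and $J(TS)$.
\end{lemma}

\pf Set $r=(y^2+v^2)^{1/2}$. For every function $\psi$ we have
$$dd^c\psi(V,JV)=D^2\psi(V,V)+D^2\psi(JV,JV)+O(|d\psi|\,|V|^2).$$
Hence $r^2$ is uniformly strictly plurisubharmonic where $r$ is small.

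Take a small ball $B'$ about a point $q\in S\cap B$ and a cut-off function $\chi$ in $B'$, equal to $1$ near $q$. Choose $b\geq0$, vanishing near $q$, positive on $\supp d\chi$, and so small in $C^2$ that $r^2-b$ is strictly plurisubharmonic in $B'$. Let $\psi=\phi(r^2-b)$, where $\phi$ is convex, $\phi=0$ on $(-\infty,\e]$ and $\phi'=1$ on $[2\e,\infty)$. As $\psi$ vanishes near $S$, the right-hand side of (\ref{green}) is zero. The forms $\psi\,dd^c\chi$ are uniformly bounded and supported in a fixed compact set disjoint from $S$. Letting $\e\to0$, we see that $T$ has finite mass near $q$.

Fix a non-decreasing smooth function $k$, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Since $T$ is closed off $S$,
\begin{equation}\label{limit}
T(d\theta)=-\lim_{\e\to0}T\big(d[k(r/\e)]\wedge\theta\big)
\end{equation}
for $\theta$ compactly supported in $B$. In particular $T(d\theta)=0$ if $|\theta|=O(r)$. A form with $\theta|_S=0$ differs from such a form by an exact one, so $T(d\theta)$ depends only on $\theta|_S$.

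Now let $\chi$ be a cut-off function in $B$ equal to $1$ on $\frac12B$. Let $\psi=\phi(r)$, with $\phi$ convex, $\phi(t)=t^2/\e$ on $[0,\e]$ and $0\leq\phi'\leq3$. The form $\chi d^c\psi-\psi d^c\chi$ is $O(r)$, so the right-hand side of (\ref{green}) vanishes again. On unit vectors, $dd^c\psi(V,JV)$ is at least $c/\e$ where $r<\e$, and at least $-C$ everywhere. Therefore the mass of $T$ in $\frac12B\cap\{r<\e\}$ is at most $C\e\,\Mass(T|_B)$. We conclude by (\ref{limit}). Q.E.D.

\subsection{Hyperbolic points}

\begin{definition}\label{cycle}
Let $\alpha$ be a $1$-form on a closed oriented surface, all of whose zeros are nondegenerate saddles. A closed one-dimensional current $\gamma$ on the surface is an {\it $\alpha$-positive cycle} if
\begin{itemize}
\item[(i)] $\gamma(h\alpha)\geq0$ for every smooth function $h\geq0$;
\item[(ii)] $\gamma$ has locally finite mass away from the saddles;
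\item[(iii)] near each saddle, $\gamma(\theta)=\int f\,d\theta$ for a bounded function $f$.
\end{itemize}
\end{definition}

On any disc, a closed current of finite mass has the form $\theta\mapsto\int f\,d\theta$. The {\it primitive} $f$ has bounded variation and is unique up to a constant. Condition (i) says that $f$ is monotone along the leaves of $\alpha$. In a flow box, the mean variation of $f$ along the leaves is at most a constant times $\gamma(\alpha)$.

\begin{lemma}\label{boundary}
Suppose that $S$ is oriented and that all its complex points are hyperbolic. Then $\Mass(T)<\infty$, and the formula $\gamma(\theta|_S)=T(d\theta)$ defines an $\alpha_J$-positive cycle on $S$.
\end{lemma}

\pf By Lemma \ref{real}, $\gamma$ is well defined, closed and of locally finite mass away from the complex points. If $h\geq0$ is supported near $S$ and $T$ has finite mass on $\supp h$, then
\begin{equation}\label{hopf}
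T(d(h\alpha_J))=\lim_{\e\to0}T\big(\e^{-1}h\,k'(v/\e)\,dv\wedge d^cv\big)\geq0.
\end{equation}

Let $q$ be a complex point. On a punctured disc about $q$, the primitive of $\gamma$ is multivalued with a constant period. Cut the disc along a separatrix $s$ and choose a branch $f$. For forms supported in the punctured disc we get, with a constant $m$,
\begin{equation}\label{slit}
\gamma(\theta)=\int f\,d\theta+m\int_s\theta.
\end{equation}
Apply this to $\theta=d\chi$, where $\chi$ is a cut-off function equal to $1$ near $q$. Since $T(d\theta)=0$, we find $m=0$. By Fubini's theorem, $f$ is bounded on four suitably chosen short transversals to the four separatrices. Almost every leaf passing near $q$ joins two of them, and $f$ is monotone on it by (\ref{hopf}). So $f$ is bounded near $q$.

The squared distance $\rho$ from $q$ in a chart is strictly plurisubharmonic near $q$. Put $\psi=\e\phi(\rho/\e)$, with $\phi$ convex, $\phi=0$ on $(-\infty,1]$ and $\phi'=1$ on $[2,\infty)$. These functions are plurisubharmonic, vanish near $q$ and are bounded in $C^2$. By (\ref{slit}), the right-hand side of (\ref{green}) stays bounded as $\e\to0$. Hence $T$ has finite mass near $q$.

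Any form supported near $q$ is the sum of an exact form and a form vanishing at $q$. The latter is a limit of forms vanishing near $q$ whose differentials converge boundedly off $q$. Thus $T(d\theta)=\int f\,d\theta$ for all such $\theta$, and (\ref{hopf}) now applies to every $h$. Q.E.D.

\section{The model handlebody}

We construct an abstract handlebody $K$ from blocks in $\R^3$, with coordinates $(x,y,u)$. As $x$ increases, $g$ tubes lying one above another merge into a trunk. The trunk then divides into $g$ tubes lying side by side. These widen, and return to the entrance through a contraction.

\subsection{The blocks} Fix $c_1<\dots<c_g$ and $a>0$ so that the intervals $[c_j-a,c_j+a]$ are disjoint and lie in $(-1,1)$. All blocks below are compact. Conditions on their defining functions are imposed only near the set where these are non-negative.

The first block is
$$A=\{0\leq x\leq1,\ y^2\leq P(x,u)\},\qquad \partial P/\partial x>0.$$
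Near $x=0$ it consists of the $g$ tubes given by $P=a^2+x-(u-c_j)^2$. Near $x=1$ we take $P=x-u^2$. Any increasing interpolation will do.

The second block is
$$B=\{1\leq x\leq2,\ u^2\leq Q(x,y)\},$$
where $Q$ has the following properties.
\begin{itemize}
\item[(a)] The planar region $\{Q\geq0\}$ is a disc with corners, and $Q=x-y^2$ near $x=1$.
\item[(b)] The region meets $\{x=2\}$ in intervals $I_1<\dots<I_g$. On each, $Q(2,\cdot)$ has one critical point. It is a nondegenerate maximum, at which $Q>1$ and $Q_x>0$.
\item[(c)] The critical points of $Q$ in the region are $g-1$ nondegenerate saddles. Their values are distinct and greater than $1$, and $Q_{yy}\neq0$ at each of them.
\end{itemize}
To obtain $Q$, start with $\tilde Q(t,y)=t-\prod_{j=1}^g(y-jt)^2$ for $t_0\leq t\leq t_1$. Its $y$-derivative vanishes on the lines $y=jt$, where $\tilde Q=t$, and on $g-1$ intermediate lines. On the latter, $\tilde Q_{yy}>0$ and $\tilde Q=t-m_it^{2g}$ with $m_i>0$, so each carries one saddle. For small $t_0>0$ the section $\{\tilde Q(t_0,\cdot)\geq0\}$ is an interval about $0$ on which $\tilde Q_t>0$. For large $t_1$ the section consists of $g$ intervals. Rescale $y$ and $\tilde Q$ so that $\tilde Q(t_0,y)>1$ for $|y|\leq1$. Identify $[t_0,t_1]$ with $[3/2,2]$, and interpolate on $[1,3/2]$ with $Q_x>0$. A small perturbation separates the critical values.

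Finally, fix a small $\kappa\in(0,a)$. In $g$ separate copies of $\R^3$ take the {\it legs}
$$C_j=\{2\leq x\leq3,\ u^2\leq Q_j(x,y)\}.$$
Here $Q_j$ continues $Q$ across $I_j$, and $Q_j=\kappa^{-2}(a^2+x-3)-y^2$ near $x=3$. Each $Q_j(x,\cdot)$ has a single critical point, a nondegenerate maximum, and the maximal value has positive derivative in $x$. Glue the end of $C_j$ to the $j$-th tube of $A$ by
\begin{equation}\label{glue}
(x,y,u)\mapsto(x-3,\ \kappa y,\ \kappa u+c_j).
\end{equation}
The result is a smooth handlebody $K$ of genus $g$. We put $\Sigma=\partial K$.

Let $b(x)>0$ be equal to $1$ near $[0,2]$ and to $\kappa$ near $3$. The forms
$$\alpha_0=b(x)\,du,\qquad \beta=-b(x)\,y\,dx$$
are compatible with (\ref{glue}). We regard them as forms on $\Sigma$. The zeros of $\alpha_0$ lie over the critical points of $Q$; they are $2g-2$ nondegenerate saddles.

\subsection{Dynamics of the foliation}

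\begin{lemma}\label{dynamics}
The foliation $\alpha_0=0$ has exactly two closed leaves $\ell_1$ and $\ell_g$, both hyperbolic. The leaf $\ell_j$ passes once through $C_j$ and through no other leg. Every other nonsingular leaf spirals onto $\ell_1$ or $\ell_g$ in at least one direction.
\end{lemma}

\pf In each block the leaves are level curves of $u$. A leaf entering $A$ at $x=0$ crosses it as a graph $y=\pm\sqrt{P(x,u)}$, and arrives at $x=1$ with $|u|<1$.

For $0\leq s<1$ the level sets $\{Q=s\}$ are regular and transverse to $x=1$ and $x=2$. They are therefore isotopic to the lateral boundary $\{Q=0\}$. So a leaf entering $B$ with $y<0$ goes into $C_1$ and reaches $x=3$ with $y<0$. One entering with $y>0$ goes into $C_g$ and arrives with $y>0$. The return maps on the two halves of the circle $\{x=1\}$ are
$$u\mapsto\kappa u+c_1,\qquad u\mapsto\kappa u+c_g.$$
Their fixed points give $\ell_1$ and $\ell_g$. Any other half-leaf which crosses $x=3$ forwards spirals onto one of these.

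A half-leaf which crosses $x=3$ backwards infinitely often, and never forwards, lies in the images of all the iterates of a return map. It is then closed. The blocks contain no closed level curves, because $P$, $Q$ and $Q_j$ have no local extrema. Hence every remaining half-leaf tends to a saddle.

It remains to exclude saddle connections. A separatrix starts at a level $|u|>1$, so it cannot reach $x=1$ directly. Before reaching $x=3$ it meets no other saddle, by (c). Nor does it return to its own, since a loop would enclose an extremum. Thus it crosses $x=3$ forwards. Q.E.D.

\medskip
Let $\theta_j=a_j(x)\,dx$ be supported in the middle of $C_j$, with $\int a_j\,dx=1$. These forms are closed. {\it Since $g\geq2$}, the two closed leaves use different legs. We can therefore choose constants $t_1,t_g$ so that
\begin{equation}\label{periods}
\beta_0=\beta-t_1\theta_1-t_g\theta_g\quad\text{satisfies}\quad\int_{\ell_1}\beta_0=\int_{\ell_g}\beta_0=0.
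\end{equation}

Consider the open set of points of $\Sigma$ where $0<x<2$ and $\partial/\partial y$ is not tangent to $\Sigma$. There $(x,u)$ are local coordinates. This set meets $\ell_1$ and $\ell_g$. As $Q_{yy}\neq0$ at the saddles, it also contains the germs of all the separatrices. Choose small disjoint discs $\Delta_q$ about the saddles $q$, away from the closed leaves. {\it We fix a compact subset $Z$ of this open set} whose interior meets $\ell_1$, $\ell_g$ and the four local separatrices in each $\Delta_q$. The mass of a current $\gamma$ on $Z$ is denoted by $N(\gamma)$.

\section{Positive cycles on the model surface}

The following estimate is the main step of the proof.

\begin{proposition}\label{main}
For every $\e>0$ there is a constant $C_\e$ with the following property. If $(\alpha',\beta')$ is sufficiently close to $(\alpha_0,\beta_0)$, then every $\alpha'$-positive cycle satisfies
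$$\gamma(\beta')\leq\e N(\gamma)+C_\e\,\gamma(\alpha').$$
\end{proposition}

We treat the saddles and their complement separately. Fix an area form on $\Sigma$, and let $X_0$ and $X'$ be the vector fields dual to $\alpha_0$ and $\alpha'$. They are tangent to the leaves.

\subsection{Near the saddles}

\begin{lemma}\label{saddle}
There are smaller discs $\Delta'_q\ni q$ and a constant $C_0$ such that, for $\alpha'$ close to $\alpha_0$, every $\alpha'$-positive cycle $\gamma$ and every $1$-form $\theta$ supported in $\bigcup\Delta'_q$ satisfy
$$|\gamma(\theta)|\leq C_0\big(N(\gamma)+\gamma(\alpha')\big)\int_\Sigma|d\theta|.$$
\end{lemma}

\pf Take four flow boxes in $Z\cap\Delta_q$, one across each separatrix. Consecutive boxes are joined by bands of leaves which pass by the saddle. Choose $\Delta'_q$ so small that every leaf meeting it, apart from the separatrices, crosses one of the boxes in each direction before leaving $\Delta_q$. This configuration persists, with uniform bounds, for $\alpha'$ near $\alpha_0$.

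Let $f$ be a primitive of $\gamma$ on $\Delta_q$. By Fubini's theorem, each box has a transversal on which the variation of $f$ is at most $CN(\gamma)$. In each band, the variation of $f$ along a set of leaves of positive measure is at most $C\gamma(\alpha')$. So the essential oscillation of $f$ on the union of the four transversals is at most $C(N(\gamma)+\gamma(\alpha'))$. The same bound holds on $\Delta'_q$, because $f$ is monotone along the leaves. Subtract a constant from $f$ and use $\gamma(\theta)=\int f\,d\theta$. Q.E.D.

\subsection{Moving a form along the leaves}

\begin{lemma}\label{move}
Let $W\subset\Sigma$ be a compact set containing no saddle. For $\alpha'$ close to $\alpha_0$, every $1$-form $\theta$ supported in $W$ can be written as
\begin{equation}\label{decomp}
\theta=dF+h\alpha'+e.
\end{equation}
Here the smooth functions $F$ and $h$ vanish near the saddles, the form $e$ is supported in $Z$, and
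$$|e|\leq C_W\sup|\theta(X')|,\qquad |h|\leq C_W\|\theta\|_{C^1}.$$
\end{lemma}

\pf By Lemma \ref{dynamics}, every nonsingular leaf meets the interior of $Z$. So $W$ is covered by finitely many flow boxes, each containing a full transverse slab which lies in $Z$. They persist under perturbation. Using a partition of unity, we may assume that $\theta$ is supported in one box, with coordinates $(t,s)$ and $X'=\partial/\partial t$.

Put $E=\theta(X')$. Let $\omega(t)$ have integral $1$ and be supported in the slab. Define
$$E'(t,s)=\omega(t)\int E(\tau,s)\,d\tau,\qquad F(t,s)=\int_{-\infty}^t(E-E')(\tau,s)\,d\tau,$$
and $e=E'\,dx/dx(X')$. Then $F$ has compact support in the box. The form $\theta-dF-e$ annihilates $X'$, so it equals $h\alpha'$. The bounds follow from these formulas. Q.E.D.

\begin{lemma}\label{small}
Suppose that $\theta$ vanishes near the saddles and has zero integral over $\ell_1$ and over $\ell_g$. Then for $\alpha'=\alpha_0$ there are decompositions (\ref{decomp}) with $\sup|e|$ arbitrarily small.
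\end{lemma}

\pf After subtracting an exact form we have $\theta(X_0)=0$ along both closed leaves. Fix a compact neighborhood $W$ of these leaves containing no saddle. Let $\zeta$ be a cut-off function, equal to $1$ near them and supported in a much thinner neighborhood. Then $\zeta\theta(X_0)$ is as small as we like, and Lemma \ref{move} deals with $\zeta\theta$.

Consider a point of the support of $(1-\zeta)\theta$. One of its half-leaves spirals onto a closed leaf $\ell$. The return map of $\ell$ is an affine contraction, and the point is not on $\ell$. So the point lies in an embedded half-infinite flow box spiralling onto $\ell$. Cover the support by finitely many such boxes and use a partition of unity.

Each half-infinite box crosses infinitely often a fixed flow box in $Z$ about a point of $\ell$. Repeat the proof of Lemma \ref{move}, but distribute the integral of $E$ along each leaf equally among the first $n$ crossings. These crossings are disjoint, so $|e|=O(1/n)$. Q.E.D.

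\subsection{Proof of Proposition \ref{main}} Near each saddle take a primitive of $d\beta_0$ vanishing at the saddle, and cut it off in a very small disc. We obtain a form $\sigma$, supported in $\bigcup\Delta'_q$, such that $\beta_0-\sigma$ is closed near the saddles and $C_0\int|d\sigma|\leq\e/4$. Up to an exact form, $\beta_0-\sigma$ satisfies the assumptions of Lemma \ref{small}, by (\ref{periods}). Hence
$$\beta_0=\sigma+dF+h\alpha_0+e,\qquad |e|\leq\e/4,$$
with $e$ supported in $Z$ and $h=0$ near the saddles.

Fix a function $\zeta$ supported in $\bigcup\Delta'_q$ and equal to $1$ near the saddles. Then
$$\beta'=\big[\sigma+\zeta(\beta'-\beta_0)\big]+dF+h\alpha'+e+\theta,$$
where $\theta=h(\alpha_0-\alpha')+(1-\zeta)(\beta'-\beta_0)$. The form $\theta$ is supported in a fixed compact set without saddles, and tends to $0$ as $(\alpha',\beta')\to(\alpha_0,\beta_0)$. Applying Lemma \ref{move} to it we get, for $(\alpha',\beta')$ close enough,
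$$\beta'=\sigma'+dF'+h'\alpha'+e',$$
with $\sigma'$ supported in $\bigcup\Delta'_q$, $C_0\int|d\sigma'|\leq\e/2$, $e'$ supported in $Z$, $|e'|\leq\e/2$ and $|h'|\leq\sup|h|+1$.

Now $\gamma(dF')=0$ and $\gamma(e')\leq\e N(\gamma)/2$. Positivity gives $\gamma(h'\alpha')\leq\sup|h'|\,\gamma(\alpha')$, and Lemma \ref{saddle} bounds $\gamma(\sigma')$. Q.E.D.

\section{Embedding along a Legendrian graph}

Write points of $\C^2$ as $z=x+iy$, $w=u+i(v+y^2/2)$, and put $\HH=\{v\geq0\}$. With $w'=w+iz^2/4$ this is the Siegel domain $\{\operatorname{Im}w'\geq|z|^2/4\}$. The Cayley transform identifies it with the closed ball minus a boundary point. For the standard structure,
$$\alpha:=-d^cv=du-y\,dx,\qquad d\alpha=dx\wedge dy.$$
Let $\xi=\ker\alpha$ be the contact structure on $\partial\HH=\R^3$.

\subsection{The graph} Choose smooth functions $h_1,\dots,h_g$ near $[0,2]$, vanishing on $[0,2]$, with
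$$h_1<\dots<h_g\ \text{ for }x<0,\qquad h_1'<\dots<h_g'\ \text{ for }x>2.$$
The Legendrian curves $(x,h_j'(x),h_j(x))$ share a segment, the trunk, and are otherwise disjoint. Close them up to obtain a Legendrian graph $G$, consisting of the trunk and $g$ arcs $E_j$ from $(2,0,0)$ to $(0,0,0)$. Every arc can be $C^0$-approximated by an isotopic Legendrian arc. So we may arrange that a regular neighborhood of $G$ is isotopic to any given handlebody of genus $g$.

By the neighborhood theorem for Legendrian arcs (see \cite{ge} for both facts), there are contact charts $\Psi_j$ along $E_j$. They are defined near $[2,3]\times\{(0,0)\}$, preserve the coorientation of $\xi$, and have the prescribed germs
$$\Psi_j=\big(x,\ y+h_j'(x),\ u+h_j(x)\big)\quad\text{near }x=2,$$
$$\Psi_j=\big(x-3,\ \kappa y+h_j'(x-3),\ \kappa u+h_j(x-3)\big)\quad\text{near }x=3.$$

Define a $1$-form $\lambda$ near $G$ in $\R^3$ as follows. Near the trunk, $\lambda=-y\,dx$. In the chart $\Psi_j$,
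$$\lambda=-b(x)\,y\,dx+k_j(x)\,dx,$$
where $k_j=-h_j'(x)$ near $2$ and $k_j=-h_j'(x-3)$ near $3$. The definitions agree, and $d\lambda|_\xi>0$. In the same charts, the formulas for the $\theta_j$ define closed forms near $G$. We extend all these forms independently of $v$.

Along $\partial\HH$, the differential of $\Lambda=\lambda+Lv\,d^cv$ is $d\lambda+L\,dv\wedge d^cv$. The form $dv\wedge d^cv$ is non-negative on complex lines and vanishes only on $\xi$. Fix $L$ large. Then $d\Lambda$ tames $J_{st}$ on a compact neighborhood $U$ of $G$ in $\HH$, and $\Lambda=\lambda$ on $\partial\HH$. {\it We fix $U$}, so small that the $\theta_j$ are defined on it.

\subsection{The surfaces} Let $\chi_j(x)$ equal $0$ near $2$ and $c_j/\kappa$ near $3$. For small $\delta>0$ and $0<\eta\leq1$ define $\iota_\eta:K\to\R^3$ by
$$\iota_\eta=(x,\ \delta\eta y,\ \delta u)\quad\text{on }A\cup B,$$
$$\iota_\eta=\Psi_j\big(x,\ \delta(\eta y+\chi_j'(x)),\ \delta(u+\chi_j(x))\big)\quad\text{on }C_j.$$
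These formulas match under (\ref{glue}). Near $x=2$ the legs are separated by their $y$-coordinates, and near $x=3$ by their $u$-coordinates, because of the inequalities on the $h_j$. Elsewhere they follow disjoint arcs. So for small $\delta$ all the maps $\iota_\eta$ are embeddings into any prescribed neighborhood of $G$. Since $A$ and $B$ are thickened planar discs, $\iota_\eta(K)$ is isotopic to a regular neighborhood of $G$.

From now on $\delta$ is fixed. Constants may depend on $\delta$, but not on $\eta$. Put $S_\eta=\iota_\eta(\Sigma)$. Substitution gives
\begin{equation}\label{pullalpha}
\iota_\eta^*\alpha=m_\eta(\alpha_0+\eta\beta),
\end{equation}
where the function $m_\eta$ lies between two positive constants. The difference $\iota_\eta^*\lambda-\delta\eta\beta$ vanishes on $A\cup B$, and on each leg it is a function of $x$ times $dx$. Hence, adding to $\lambda$ a linear combination of the $\theta_j$, we obtain a form $\lambda_\eta$ on $U$ with
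\begin{equation}\label{pulllambda}
d\lambda_\eta=d\lambda,\qquad \iota_\eta^*\lambda_\eta=\delta\eta\,\beta_0+dF_\eta.
\end{equation}

\section{Non-existence of attached currents}

\subsection{Currents near the graph}

\begin{proposition}\label{local}
Let $\eta$ be small enough. If $S\subset\partial\HH$ is close to $S_\eta$ and $J$ is close to $J_{st}$ near $U$, then $S$ has exactly $2g-2$ complex points, all hyperbolic, and no current attached to $S$ is supported in $U$.
\end{proposition}

\pf Parametrize $S$ by an embedding $\iota$ of $\Sigma$ close to $\iota_\eta$. The required closeness of $\iota$ and $J$ will depend on $\eta$. Put
$$\alpha'=m_\eta^{-1}\iota^*\alpha_J,\qquad\beta'=(\delta\eta)^{-1}(\iota^*\lambda_\eta-dF_\eta).$$
By (\ref{pullalpha}) and (\ref{pulllambda}), these forms are close to $\alpha_0+\eta\beta$ and to $\beta_0$. This proves the assertion on complex points.

Suppose that $T$ is attached to $S$ and supported in $U$. By Lemma \ref{boundary}, we have $0<\Mass(T)<\infty$, and the boundary of $T$ is an $\alpha'$-positive cycle $\gamma$ on $\Sigma$. As $d\Lambda$ tames $J$ on $U$,
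\begin{equation}\label{one}
\Mass(T)\leq C_1\,T(d\Lambda)=C_1\delta\eta\,\gamma(\beta').
\end{equation}
By positivity of $\gamma$ and the lower bound on $m_\eta$,
\begin{equation}\label{two}
\gamma(\alpha')\leq C\,T(d\alpha_J)\leq C_2\Mass(T).
\end{equation}
We claim also that
\begin{equation}\label{three}
\eta\,N(\gamma)\leq C_3\Mass(T).
\end{equation}

Near a point of $Z$, the surface $\Sigma$ is a graph $y=Y(x,u)$, with bounds uniform over $Z$. So there is $c>0$ such that, in the ball of radius $c\eta$ about any point of $\iota_\eta(Z)$, the surface $S_\eta$ is the single graph $y=\delta\eta Y(x,u/\delta)$. Dilate this ball by the factor $1/(c\eta)$. As $\eta\to0$, the graph converges smoothly to the totally real $(x,u)$-plane, and the complex structure converges to a constant one. After straightening the graph we may apply Lemma \ref{real}, with a constant independent of $\eta$ and of the point. This remains true for $S$ and $J$ close enough. Scaling back, $\eta$ times the mass of the boundary of $T$ in a proportionally smaller ball is bounded by a constant times the mass of $T$ in the ball. Cover $\iota(Z)$ by such smaller balls, so that the large ones have bounded overlap. Along $Z$ the map $\iota$ distorts lengths by a bounded factor, since $(x,u)$ are coordinates there. Summation gives (\ref{three}).

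The constants $C_1,C_2,C_3$ do not depend on $\eta$. Choose $\e$ with $C_1C_3\delta\e<1/2$. Then choose $\eta$ so small that $C_1C_2C_\e\delta\eta<1/2$ and that Proposition \ref{main} applies to all pairs near $(\alpha_0+\eta\beta,\beta_0)$. From (\ref{one}), (\ref{two}) and (\ref{three}) we obtain
$$\Mass(T)\leq C_1\delta\eta\big(\e N(\gamma)+C_\e\gamma(\alpha')\big)<\Mass(T),$$
a contradiction. Q.E.D.

\subsection{Proof of Theorem \ref{ball}} Transfer $G$ and $U$ to the closed ball. A compact smooth complex-tangential arc in $S^3$ is a peak set for the ball algebra \cite[Theorem 10.5.4]{ru}. Cover $G$ by finitely many such arcs in $G$, with peak functions $f_i$. Then $\prod(1-f_i)$ vanishes exactly on $G$. Approximate it by a polynomial $p$ and put
$$\varphi(\zeta)=|p(\zeta)|^2+\e_1|\zeta|^2-\e_2,\qquad\zeta\in\C^2.$$
For suitable $0<\e_1\ll\e_2\ll1$, this strictly plurisubharmonic function is negative on $G$ and positive on the part of the closed ball outside $U$.

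Choose $\delta$ so that $\varphi<0$ on all the $S_\eta$, and take $S$ as in Proposition \ref{local}. Let $T\neq0$ be a closed positive current in $\C^2\setminus S$ with bounded support. By the maximum principle, the closure of its support meets $S$, lies in the closed ball, and lies in $\{\varphi<0\}$. So $T$ is attached to $S$ and supported in $U$, which is impossible. Q.E.D.

\subsection{Proof of Theorem \ref{ac}} We use the scaling method in complex dimension 2 \cite{co-ga-su}. In suitable coordinates at $p$, the non-isotropic dilations make $(M,J)$ converge to $(\HH,J_{st})$, smoothly on compact sets. After composing with diffeomorphisms tending to the identity, we may assume that the boundary is exactly $\partial\HH$.

Choose $R$ with $U\subset\{|w'|<R\}$, and consider the polydisc
$$D=\{|z|\leq5\sqrt R,\ |w'|\leq4R\}.$$
Its face $|z|=5\sqrt R$ does not meet $\HH$. We may identify $D$ with an arbitrarily small neighborhood of $p$ in $\tilde M$, so that $M\cap D=\HH\cap D$ and $J$ is as close to $J_{st}$ as we wish. In particular, $\varphi$ is strictly $J$-plurisubharmonic near $M\cap D$. Take $S$ as above, and suppose that $T$ is attached to $S$.

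By the implicit function theorem (Nijenhuis--Woolf \cite{ni-wo}), the discs $w'=\mathrm{const}$ deform to a foliation by $J$-holomorphic discs. They are the fibres of a submersion $\pi$ close to $w'$. If $\nu$ is a non-negative $2$-form on $\C$, then $\pi^*\nu$ is non-negative on complex lines.

Let $\nu$ be compactly supported in the annulus $\Omega=\{2R<|\zeta|<3R\}$. Choose $\nu'$ with the same integral, supported near $-5iR/2$, where the fibres do not meet $M$. Then $\nu-\nu'=d\mu$ with $\mu$ compactly supported in $\Omega$. The support of $\pi^*\mu$ meets $M$ in a compact subset of the interior of $D$, disjoint from $S$. Hence $T(\pi^*\nu)=T(\pi^*\nu')=0$. It follows that over $\Omega$ the current $T$ is tangent to the fibres.

For a cut-off function $\chi$ in $\Omega$, the current $(\chi\circ\pi)T$ is therefore closed and positive, with compact support in $M\cap D$. The maximum principle for $\varphi$ shows that it vanishes. So $T=0$ over $\Omega$, and the part of $T$ in $D\cap\{|\pi|\leq2R\}$ is itself attached to $S$. By the maximum principle again, this part is supported in $U$. This contradicts Proposition \ref{local}. All the conditions imposed on $S$ and $J$ are open. Q.E.D.

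\section{Concluding remarks}

{\bf 0.} The filling of spheres starts from Bishop's discs at elliptic points. It is due to Bedford and Gaveau \cite{be-ga} and, in the presence of hyperbolic points, to Bedford and Klingenberg \cite{be-kl} and Kruzhilin \cite{kr}. For the almost complex case see Eliashberg \cite{el}, Hind \cite{hi}, and Gaussier and Sukhov \cite{ga-su}. The last paper ends by proposing an extension to other compact surfaces, under assumptions on the numbers of complex points. Theorem \ref{ac} shows that without such assumptions one cannot obtain even one curve.

{\bf 1.} The closest earlier result is that of Dimitroglou Rizell and Lawrence \cite{di-la}. For each $g\geq2$ they construct rationally convex surfaces in $\C^2$ with $2g-2$ hyperbolic points and no attached compact Riemann surface, starting from Lin's singular exact Lagrangians. Those surfaces are not constructed in a convex boundary, and their rationally convex examples in $S^3$ are filled by discs. Our surfaces lie in the round sphere, form an open set, and occur in the isotopy class of every handlebody boundary of genus at least two. The method is different as well.

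{\bf 2.} Duval and Gayet \cite{du-ga} asked whether every totally real torus in $\C^2$ bounds a compact Riemann surface, after Alexander \cite{al} had found tori bounding no disc. They proved it for unknotted tori in $S^3$. Together with Bishop's theorem, this shows that the assumption $g\geq2$ in Theorem \ref{ball} is sharp. In our model with $g=1$, both closed leaves run through the same leg, and (\ref{periods}) cannot be achieved. We do not settle their question for arbitrary tori in $\C^2$.

{\bf 3.} A closed orientable surface in $\C^2$ is never polynomially convex (see \cite{st}). By Duval and Sibony \cite{du-si}, every point of its hull is accounted for by a positive current satisfying a $dd^c$-equation. Theorem \ref{ball} shows that, for an open set of smooth surfaces in $S^3$, no point of $\widehat S\setminus S$ is accounted for by a closed one.

{\bf 4.} Inequality (\ref{hopf}) is the familiar transversality of attached curves to the characteristic foliation \cite{be-ga,el}. Proposition \ref{main} is in the spirit of Sullivan's duality between foliation cycles and forms \cite{su}. The handlebody $K$ resembles a thickened template in the sense of Birman and Williams \cite{bi-wi}.

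{\bf 5.} Our theorems do not say that $S$ bounds no Levi-flat hypersurface. They show that such a hypersurface in the ball can have neither a leaf closed in $\C^2\setminus S$ nor a transverse invariant measure. We do not decide whether every generic closed surface in $S^3$ bounds a nonsingular Levi-flat hypersurface. Any proof of this would have to work with leaves that are not closed.

\end{document}
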